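\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}

\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\F{{\mathbb F}}\def\Z{{\mathbb Z}}\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}\def\Gm{{\mathbb G}_m}
\def\e{{\mathbf e}}\def\one{{\mathbf 1}}\def\ov{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the order of magnitude of the complexity of families of pseudo-random sets}
\author{Claude}
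\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{\textbf{Keywords:} pseudo-random subsets, family complexity, exponential sums, Swan conductor.
\textbf{Classification:} 11K45, 11L07, 11T23.}

\begin{abstract}
Let $S\subset\F_p$ be the set of inverses of an interval of density $\beta$. We look for the largest $k$ such that, at any $k$ points of $\F_p$, every pattern of membership in $S$ is realized by the values of a product of $d$ distinct monic linear polynomials. Balasubramanian, Dartyge and Mosaki proved that $k\gg_{d,\beta}\log p/\log\log p$. We show that the true order of magnitude is $d\log p$, uniformly for $d\le p^{1/2-\varepsilon}$, and we determine the dependence on the length of the interval. For fixed $\beta$ and $d=p^{o(1)}$ our upper and lower bounds differ asymptotically by a factor of at most $4$. The proof rests on square-root cancellation in a family of exponential sums in $d$ variables.

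\medskip
\centerline{\bf Résumé}
Nous déterminons, pour $d\le p^{1/2-\varepsilon}$, l'ordre de grandeur de la complexité de la famille d'ensembles pseudo-aléatoires associée aux inverses d'un intervalle et aux polynômes unitaires de degré $d$ scindés à racines simples. L'outil principal est une estimation de sommes d'exponentielles en $d$ variables.
\end{abstract}

\section{Introduction}

Cryptography and simulation make use of explicit sets of integers that imitate random ones. Dartyge and S\'ark\"ozy \cite{DS07a} gave measures of the quality of one such set. When the set is drawn from a family, one also wants a few membership queries to leave all answers possible. This requirement is quantified by the family complexity, introduced for sequences by Ahlswede, Khachatrian, Mauduit and S\'ark\"ozy \cite{AKMS} and carried over to subsets in \cite{DMS} and \cite{DS07b}. Throughout, $p$ is an odd prime and $\{1,\dots,p\}$ is identified with $\F_p$.

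\begin{definition}
The complexity of a family $\cF$ of subsets of $\F_p$ is the largest $k\le p$ with the following property: whenever $\cB,\cC\subset\F_p$ are disjoint and $|\cB|+|\cC|=k$, some $\cR\in\cF$ contains $\cB$ and does not meet $\cC$.
\end{definition}

For $S\subset\F_p$ and $f\in\F_p[X]$ put $\cR(f,S)=\{x\in\F_p: f(x)\in S\}$. Following \cite{BDM}, we write $K_1(S,d)$, $K_2(S,d)$, $K_3(S,d)$ for the complexity of the family of the sets $\cR(f,S)$ when $f$ runs respectively over

(1) the polynomials of degree at most $d$;

(2) the polynomials of degree at most $d$ without multiple root;

(3) the polynomials $f_\cA(X)=\prod_{a\in\cA}(X-a)$ with $\cA\subset\F_p$ and $|\cA|=d$.

\noindent Thus $K_3\le K_2\le K_1$. In this paper $S$ is the set considered by Dartyge, Mosaki and S\'ark\"ozy \cite{DMS},
\begin{equation}\label{defS}
S=\{\ov x: x\in I,\ x\ne0\},\qquad I=\{r,r+1,\dots,r+s-1\},
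\end{equation}
where $\ov x$ is the inverse of $x$ in $\F_p$. We put $\sigma=\min(s,p-s)$.

For $d\ge2$ and $s=\lceil\beta p\rceil$ with $0<\beta<1$, the main theorem of Balasubramanian, Dartyge and Mosaki \cite[Th\'eor\`eme 1]{BDM} and a count of the polynomials give
\begin{equation}\label{old}
\frac{\log p}{\log\log p}\ll_{d,\beta}K_3(S,d)\le\frac{(d+1)\log p}{\log2}.
\end{equation}
Their sufficient condition for $K_3(S,d)\ge k$ requires $(\log 9p)^k<p/d!$. As they point out, it deteriorates when $d$ increases, although one expects the opposite. Dartyge and G\'omez-P\'erez \cite{DG} later studied complexities of this kind by geometric and combinatorial methods (we have not seen the full text of their article). We know of no improvement of the order of the lower bound in \eqref{old}. By contrast, for the analogous family defined by the Legendre symbol, where multiplicativity is available, Gyarmati \cite{Gy} obtained a lower bound of order $d\log p$.

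Our first result replaces the condition of \cite{BDM}.

\begin{theorem}\label{thm:cond}
Let $S$ be given by \eqref{defS} with $\sigma\ge3$, and let $d,k\ge1$ satisfy $k+d<p$. Then $K_3(S,d)\ge k$ provided that, for some integer $m$ with $1\le m\le d$,
\begin{equation}\label{cond}
2\Big(\frac{2p}{\sigma-2}\Big)^k<\Big(\frac{p-k-d}{(2k+m)\sqrt p+d-m}\Big)^m .
\end{equation}
\end{theorem}

The main case is $m=d$. Combined with a sharper upper bound, it gives the order of magnitude of $K_3(S,d)$ in $p$, $d$ and $s$ simultaneously.

\begin{theorem}\label{thm:order}
Fix $0<\varepsilon<1/2$ and $0<\beta<1$, and let $p\to\infty$. The following estimates are uniform in $d$ and $I$.

(i) If $1\le d\le p^{1/2-\varepsilon}$ and $\sigma\ge3$, then
$$1+K_3(S,d)\asymp_\varepsilon\frac{d\log p}{\log(p/\sigma)}.$$

(ii) If $1\le d\le p^{1/2-\varepsilon}$, $s=\lceil\beta p\rceil$ and $\delta=\min(\beta,1-\beta)$, then
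$$(1-o(1))\frac{d\log(p/d^2)}{2\log(2/\delta)}\le K_3(S,d)\le(1+o(1))\frac{d\log(p/d)}{\log(1/\delta)}.$$

(iii) If $p^{1/2-\varepsilon}<d\le p/3$ and $s=\lceil\beta p\rceil$, then $K_3(S,d)\gg_\beta\min(d,\sqrt p)$.
\end{theorem}

For $d=p^{o(1)}$ the ratio of the two bounds in (ii) tends to $2\log(2/\delta)/\log(1/\delta)$, which lies in $(2,4]$. For instance, if $\beta=1/2$, then
$$\Big(\frac14-o(1)\Big)d\log_2p\le K_3(S,d)\le d\log_2p .$$
A random model suggests that the upper bound in (ii) is the asymptotic value. We do not prove this, since we know of no cancellation between the different exponential sums that occur in the proof. The order of $K_3(S,d)$ for $d\ge p^{1/2-o(1)}$ also remains open.

We now describe these sums. For each $j\in\{1,\dots,d\}$ let $b_{1j},\dots,b_{kj}$ be distinct elements of $\F_p$. For $h\in\F_p^k$ put
$$\Sigma(h)=\sum_{\substack{a_1,\dots,a_d\in\F_p\\ a_j\notin\{b_{1j},\dots,b_{kj}\}}}
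\e_p\Big(\sum_{i=1}^kh_i\prod_{j=1}^d\ov{b_{ij}-a_j}\Big),\qquad \e_p(x)=\exp(2\pi ix/p).$$
The case $d=1$ was treated by Eichenauer-Herrmann and Niederreiter \cite{EN}. For $d=2$ and $h\in(\F_p^*)^k$, Th\'eor\`eme 2 of \cite{BDM} gives $|\Sigma(h)|\le44^{4k}p$, and hence a bound of order $p^{d-1}$ in general. It is observed there that this order is attained when $k=1$. The next theorem shows that such large values come from an explicit main term, and that the remainder has square-root cancellation in all the variables.

\begin{theorem}\label{thm:expo}
Let $d\ge1$, and let $h\in\F_p^k$ have exactly $t\ge1$ non-zero coordinates. Then
$$\Big|\Sigma(h)-\frac{(-1)^t(p-k)^d}{(p-1)^t}\Big|\le2(k+t-1)^dp^{d/2}.$$
\end{theorem}

In particular $44^{4k}p$ may be replaced by $8k^2p$. The polynomial dependence on $k$ matters for the constant in Theorem \ref{thm:order}(ii), where $k$ is of order $d\log p$.

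Two earlier results are close to Theorem \ref{thm:expo}. Sawin and Shusterman \cite{SS} estimate the sum of $\e_p(\sum_ih_i\ov{f(b_i)})$ over all polynomials $f$ of given degree, with no condition on the factorization of $f$; see \eqref{SSbound} below. Sawin \cite{Sa} treats polynomials with prescribed factorization in residue classes, when their degree is at least that of the modulus. Here we need split polynomials whose degree is much smaller than that of the modulus $\prod_i(X-b_i)$.

Like these two papers, we follow Deligne's method of letting the sum vary in a family. The general plan is also that of \cite{Sa}: a compactification which is locally a product, the separation of a constant part of the cohomology, and an Euler characteristic calculation. In our case the ramification is wild, and the last step is a recursion on Swan conductors. Theorem \ref{thm:expo} is proved in Section 2, Theorem \ref{thm:cond} in Section 3 and Theorem \ref{thm:order} in Section 4.

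Section 5 concerns the two larger families. For them the estimate of Sawin and Shusterman applies and covers the large values of $d$.

\begin{theorem}\label{thm:K2}
Let $s=\lceil\beta p\rceil$ with $0<\beta<1$, and let $p\ge p_0(\beta)$. For every $d\ge1$,
$$K_1(S,d)\asymp_\beta K_2(S,d)\asymp_\beta\min(p,\,d\log p).$$
\end{theorem}

For a function $w$ on $\F_p$ we write $\widehat w(h)=p^{-1}\sum_xw(x)\e_p(-hx)$, so that $w(x)=\sum_h\widehat w(h)\e_p(hx)$. Vectors are multiplied coordinate by coordinate.

\section{Estimates for exponential sums}

\subsection{Sums in one variable and cohomological tools}

When $d=1$ and $h\in(\F_p^*)^k$, Theorem 1 of \cite{EN}, in the form recalled in \cite[\S2.1]{BDM}, reads
\begin{equation}\label{weil}
|\Sigma(h)|\le(2k-2)\sqrt p+1 .
\end{equation}

For several variables we use $\ell$-adic cohomology. Fix a prime $\ell\ne p$ and an isomorphism $\ov{\mathbb Q}_\ell\simeq\mathbb C$. Sheaves are constructible $\ov{\mathbb Q}_\ell$-sheaves. For a regular function $\phi$, we denote by $\cL(\phi)$ the Artin--Schreier sheaf attached to $\e_p(\phi)$. It is lisse of rank one, and $\cL(\phi+\phi')=\cL(\phi)\otimes\cL(\phi')$. Except when Frobenius elements are mentioned, we work over $\ov\F_p$. We need four standard results.

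\medskip\noindent
{\bf (A) Trace formula and weights} (\cite[Sommes trig.]{SGA}, \cite[3.3.1]{De}). If $X$ and $\phi$ are defined over $\F_p$, then $\sum_{x\in X(\F_p)}\e_p(\phi(x))$ is the alternating sum of the traces of Frobenius on the groups $H^q_c(X,\cL(\phi))$. The eigenvalues in degree $q$ have modulus at most $p^{q/2}$.

\medskip\noindent
{\bf (B) The Grothendieck--Ogg--Shafarevich formula} (\cite[Chapters 1 and 2]{Ka}). If $\cG$ is lisse on $U=\PP^1\setminus E$ with $E$ finite, then
$$\chi_c(U,\cG)=(2-|E|)\rk\cG-\sum_{x\in E}\Sw_x\cG .$$
The Swan conductor $\Sw_x$ is additive in exact sequences and vanishes on sheaves that extend to lisse sheaves at $x$. Pull-back by $z\mapsto z^N$, with $p\nmid N$, multiplies $\Sw_0$ by $N$.

\medskip\noindent
{\bf (C) Local acyclicity} (\cite[Th.\ finitude, \S2 and Appendice]{SGA}). For varieties $Z$ and $Y$, the pull-back to $Z\times Y$ of a sheaf on $Z$ is locally acyclic over $Y$. Local acyclicity over $Y$ is a local property. It is preserved by smooth pull-back, by tensor product with a lisse sheaf and by proper direct image. If $\ov X\to Y$ is proper, the higher direct images on $Y$ of a locally acyclic sheaf are lisse. A locally acyclic complex over a smooth curve has no vanishing cycles.

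\medskip\noindent
{\bf (D) The Deligne--Laumon theorem} (\cite[2.1.1 and 5.1.1]{La}). Let $Y$ be a smooth connected curve, let $\Omega$ be open in $\A^1\times Y$, and let $Z\subset\Omega$ be closed, finite and flat over $Y$. Let $\cG$ be lisse on $\Omega\setminus Z$. For a closed point $y\in Y$ put
$$\varphi(y)=\sum_{z\in Z_y}\big(\rk\cG+\Sw_z(\cG|_{\Omega_y\setminus Z_y})\big),$$
the points of $Z_y$ being counted without multiplicity. Then $\varphi$ has a constant value $\varphi_0$ outside a finite set, and $\varphi(y)\le\varphi_0$ for all $y$. Moreover $\varphi(y)-\varphi_0$ is the sum, over $z\in Z_y$, of the Euler characteristics of the vanishing cycles at $z$ of the extension of $\cG$ by zero.

\subsection{Reduction of Theorem \ref{thm:expo} to a statement on lisse sheaves}

The following lemma will be used twice.

\begin{lemma}\label{lem:acyclic}
Let $\ov X\to Y$ be a smooth morphism of smooth varieties, $D\subset\ov X$ a divisor with strict normal crossings relative to $Y$, and $\iota$ the inclusion of $\ov X\setminus D$. Let $\phi_1,\dots,\phi_t$ be invertible functions on $\ov X\setminus D$. Suppose that whenever some $\phi_i$ has a pole along a component of $D$, this pole is simple and all the other $\phi_l$ have order $0$ along that component. Then $\iota_!\cL(\phi_1+\dots+\phi_t)$ is locally acyclic over $Y$.
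\end{lemma}

\begin{proof}
We work near a point $x$. Let $x_1,\dots,x_N$ be local equations of the components of $D$ through $x$. Each $\phi_i$ is the product of a unit $\lambda_i$ and a Laurent monomial in the $x_\alpha$. Let $J$ be the set of $i$ for which this monomial has a negative exponent.

For each $i\in J$, choose an $x_\alpha$ which occurs in $\phi_i$ with exponent $-1$, and replace it by $x_\alpha/\lambda_i$. By hypothesis this $x_\alpha$ occurs in none of the other monomials. After these substitutions every $\phi_i$ with $i\in J$ is therefore exactly a monomial.

The new $x_\alpha$ are still local equations of the components of $D$, so they define a map $\ov X\to\A^N\times Y$ which is smooth near $x$. The sheaf $\iota_!\cL(\sum_{i\in J}\phi_i)$ is the pull-back by this map of a sheaf coming from $\A^N$. The functions $\phi_i$ with $i\notin J$ are regular near $x$, so they contribute a lisse tensor factor. We conclude by (C).
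\end{proof}

Let $T\subset\{1,\dots,k\}$, $t=|T|$ and $G=\Gm^T$. For $0\le n\le d$ put
$$U_j=\A^1\setminus\{b_{1j},\dots,b_{kj}\},\quad X_n=U_1\times\dots\times U_n,\quad
u_{i,n}=\prod_{j=1}^n(b_{ij}-a_j)^{-1}.$$
Let $\pi:G\times X_n\to G$ be the projection, and define
$$\cH^q_n=R^q\pi_!\,\cL\Big(\sum_{i\in T}h_iu_{i,n}\Big).$$
We apply Lemma \ref{lem:acyclic} with $Y=G$, $\ov X=G\times(\PP^1)^n$ and $\phi_i=h_iu_{i,n}$. The poles of $\phi_i$ are the divisors $a_j=b_{ij}$. They are simple, and the other $\phi_l$ have order $0$ there because $b_{lj}\ne b_{ij}$. By (C), \emph{all the sheaves $\cH_n^q$ are lisse on the whole of $G$}. Consequently
$$r_n(T)=(-1)^n\chi_c\Big(X_n,\cL\Big(\sum_{i\in T}h_iu_{i,n}\Big)\Big)$$
does not depend on $h\in G$. Note that $r_0(T)=1$ and $r_n(\emptyset)=(k-1)^n$.

By the constituents of a lisse sheaf we mean its Jordan--H\"older factors, counted with multiplicity. Let $\cN_n$ be the direct sum of the non-trivial constituents of $\cH_n^n$.

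\begin{proposition}\label{prop:main}
Let $T\ne\emptyset$ and $0\le n\le d$.

(i) If $q\ne n$, all the constituents of $\cH_n^q$ are trivial.

(ii) We have $\rk\cN_n\le r_n(T)\le(k+t-1)^n$.
\end{proposition}

We first check that this implies Theorem \ref{thm:expo}. Take for $T$ the support of $h$. The sheaves $\cH_d^q$ are defined over $\F_p$, and we decompose them into constituents over $\F_p$. The geometric fundamental group is normal in the arithmetic one. Hence each of these constituents is either geometrically trivial or has no trivial geometric constituent.

Those of the first kind have the same trace of Frobenius at all points of $G(\F_p)$. By the proposition, those of the second kind occur only in $\cH_d^d$ and have total rank at most $(k+t-1)^d$. By (A) there is thus a number $c$ such that
$$|\Sigma(h)-c|\le(k+t-1)^dp^{d/2}\qquad\text{for all }h\in G(\F_p).$$
The mean of $\Sigma$ over $G(\F_p)$ satisfies the same inequality. Since $\sum_{y\ne0}\e_p(yu)=-1$ for $u\ne0$, this mean equals $(-1)^t(p-k)^d/(p-1)^t$. Theorem \ref{thm:expo} follows by the triangle inequality.

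\subsection{The degree of the non-trivial constituents}

We prove Proposition \ref{prop:main}(i) by adding one variable at a time. Let $n\ge1$ and $U=U_n$, and consider the curve
$$\gamma:U\to G,\qquad\gamma(a)=\big((b_{in}-a)^{-1}\big)_{i\in T}.$$
Define $\mu,\pr:G\times U\to G$ by $\mu(h,a)=h\gamma(a)$ and $\pr(h,a)=h$. For $\cG$ lisse on $G$ put $C^\nu(\cG)=R^\nu\pr_!\mu^*\cG$. The stalk of this sheaf at $h$ is $H^\nu_c(U,(h\gamma)^*\cG)$, which is zero unless $\nu\in\{1,2\}$. Base change gives a spectral sequence
\begin{equation}\label{spectral}
C^\nu(\cH^q_{n-1})\Longrightarrow\cH_n^{\nu+q}.
\end{equation}
Let $\eta$ be the generic point of $G$ and $\ov\eta$ a geometric point above it.

\begin{lemma}\label{lem:H2}
If $\cG$ is lisse on $G$, irreducible and non-trivial, then $C^2(\cG)_{\ov\eta}=0$.
\end{lemma}

\begin{proof}
The map $\mu$ has a section, so $\mu^*\cG$ is irreducible. It remains irreducible as a representation of $\pi_1(U_\eta)$, since this group maps onto $\pi_1(G\times U)$. The stalk $C^2(\cG)_{\ov\eta}$ is the space of coinvariants of the normal subgroup $\pi_1(U_{\ov\eta})$.

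Suppose that this stalk is not zero. By irreducibility $\pi_1(U_{\ov\eta})$ acts trivially, so the representation comes from $\eta$. Fix $a_0\in U$ and restrict to the section $a=a_0$. We find that the pull-backs of $\cG$ by
$$(h,a)\mapsto h\gamma(a)\qquad\text{and}\qquad(h,a)\mapsto h\gamma(a_0)$$
are isomorphic on $U_\eta$, and hence on $G\times U$. Now define $\Phi:U^t\to G$ by $\Phi(a_1,\dots,a_t)=\gamma(a_1)\cdots\gamma(a_t)$. Replacing the $a_j$ by $a_0$ one after the other, we see that $\Phi^*\cG$ is constant. This is a contradiction if $\Phi$ is surjective on fundamental groups, which we now prove.

Evaluation at the points $b_{in}$, $i\in T$, identifies the space of monic polynomials of degree $t$ with $\A^t$. Therefore $\Phi$ is a finite surjective map onto a dense open set $V\subset G$, namely the set corresponding to the polynomials that vanish at none of $b_{1n},\dots,b_{kn}$. The fibre above the point $v$ corresponding to $(X-a_0)^t$ is a single point.

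Let $V'\to V$ be a connected finite \'etale cover. Each connected component of $U^t\times_VV'$ has dimension $t$ and is finite over the irreducible variety $V'$, so it maps onto $V'$. But a point of $V'$ above $v$ has only one preimage. Hence $U^t\times_VV'$ is connected. Thus $\pi_1(U^t)$ maps onto $\pi_1(V)$, which maps onto $\pi_1(G)$.
\end{proof}

Assertion (i) is clear for $n=0$. Assume it for $n-1$. The constituents of a lisse sheaf on $G$ can be read from the Galois action on its stalk at $\ov\eta$. By \eqref{spectral} and the long exact sequences, those of $\cH_n^q$ occur, with at least the same total multiplicity, in the stalks $C^\nu(\cG)_{\ov\eta}$, where $\nu\in\{1,2\}$ and $\cG$ runs over the constituents of $\cH_{n-1}^{q-\nu}$.

If $\cG$ is trivial, then $C^\nu(\cG)$ is constant. If $\cG$ is non-trivial, then $q-\nu=n-1$ by induction, and only $\nu=1$ contributes by Lemma \ref{lem:H2}. This proves (i), and also the inequality
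\begin{equation}\label{rankC1}
\rk\cN_n\le\dim C^1(\cN_{n-1})_{\ov\eta}.
\end{equation}

\subsection{The rank of the non-trivial constituents}

Let $n\ge1$ and $\cN=\cN_{n-1}$. Choose a closed point $h$ in a dense open set on which $C^1(\cN)$ is lisse and $C^2(\cN)$ is zero. Put
$$\omega=\sum_{x\in\PP^1\setminus U}\Sw_x\big((h\gamma)^*\cN\big).$$
The curve $U$ has $k+1$ punctures, so \eqref{rankC1} and (B) give
$$\rk\cN_n\le(k-1)\rk\cN_{n-1}+\omega .$$
We also apply (B) to each $(h\gamma)^*\cH_{n-1}^q$ and take the alternating sum. By (i), only $\cN$ contributes to the Swan conductors, and therefore
\begin{equation}\label{rec}
r_n(T)=(k-1)r_{n-1}(T)+\omega .
\end{equation}
Since $\rk\cN_0=1=r_0(T)$, induction gives $\rk\cN_n\le r_n(T)$.

It remains to bound $\omega$. The idea is to compare the curve $h\gamma$ with the coordinate lines of $G$, along which the conductors can be computed. Let $\one_i$ ($i\in T$) be the standard basis of $\Z^T$, and let $\one_T=\sum_{i\in T}\one_i$.

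\begin{lemma}\label{lem:inv}
Let $v\in\Z^T$ either have non-negative coordinates or be one of the $-\one_i$. Let $g=(g_i)_{i\in T}$ be a family of non-zero rational functions on $\PP^1$ whose orders at a point $x$ are given by $v$. Then $\Sw_x(g^*\cN)$ depends only on $v$. We denote it by $\sw(v)$.
\end{lemma}

\begin{proof}
Choose a coordinate $z$ on $\PP^1$ vanishing at $x$, and write $g_i=z^{v_i}\lambda_i(z)$. Put $\Lambda_i(z,y)=1-y+y\lambda_i(z)$. Let $Y\subset\A^1$ be the open set on which no $\Lambda_i(0,y)$ vanishes; it contains $0$ and $1$. Let $\Omega\subset\A^1\times Y$ be the open set on which all the $\Lambda_i$ are regular and non-zero; it contains $Z=\{0\}\times Y$. We obtain a map
$$\Gamma:\Omega\setminus Z\to G,\qquad\Gamma(z,y)=\big(z^{v_i}\Lambda_i(z,y)\big)_{i\in T}.$$

By the hypothesis on $v$, Lemma \ref{lem:acyclic} applies to the functions $z^{v_i}\Lambda_iu_{i,n-1}$ on $\Omega\times(\PP^1)^{n-1}$, over $Y$, with $D$ the complement of $(\Omega\setminus Z)\times X_{n-1}$. The direct image on $\Omega$ is locally acyclic over $Y$ by (C). Its cohomology sheaves are the extensions by zero of the $\Gamma^*\cH^q_{n-1}$. The last assertion of (D) now shows that
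$$\sum_q(-1)^q\Sw_0\big(\Gamma(\cdot,y)^*\cH_{n-1}^q\big)=(-1)^{n-1}\Sw_0\big(\Gamma(\cdot,y)^*\cN\big)$$
is independent of $y\in Y$. For $y=1$ the map $\Gamma(\cdot,y)$ is $g$, and for $y=0$ it is $z\mapsto(z^{v_i})_i$.
\end{proof}

\begin{lemma}\label{lem:sw}
(a) For $i\in T$ we have $\sw(\one_i)+\sw(-\one_i)=r_{n-1}(T\setminus\{i\})$.

(b) We have $\sw(\one_T)\le\sum_{i\in T}\sw(\one_i)$.
\end{lemma}

\begin{proof}
(a) On $\A^1\times X_{n-1}$ consider $\phi=zu_{i,n-1}+\sum_{l\in T\setminus\{i\}}u_{l,n-1}$. Formula (B) along the curve $z\mapsto(1,\dots,z,\dots,1)$ of $G$ gives
$$\chi_c(\Gm\times X_{n-1},\cL(\phi))=(-1)^n\big(\sw(\one_i)+\sw(-\one_i)\big).$$
On $\{0\}\times X_{n-1}$ the Euler characteristic is $(-1)^{n-1}r_{n-1}(T\setminus\{i\})$. These two numbers have sum zero. Indeed $u_{i,n-1}$ vanishes nowhere and $H^*_c(\A^1,\cL(cz))=0$ for $c\ne0$, so $\cL(\phi)$ has no compactly supported cohomology on $\A^1\times X_{n-1}$.

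(b) Choose distinct $c_i\in\ov\F_p$ for $i\in T$, and an integer $N\ge1$ prime to $p$. We apply (D) on $\A^1\times\A^1$ to the pull-back of $\cN$ by $(z,y)\mapsto((z-c_iy)^N)_{i\in T}$, with $Z$ defined by $\prod_i(z-c_iy)=0$. By Lemma \ref{lem:inv} and (B),
$$\varphi(0)=\rk\cN+N\sw(\one_T),\qquad\varphi(y)=t\rk\cN+N\sum_{i\in T}\sw(\one_i)\quad(y\ne0).$$
The first number is at most the second. We divide by $N$ and let $N\to\infty$.
\end{proof}

The vector of orders of $h\gamma$ is $-\one_i$ at $b_{in}$ for $i\in T$, it is $0$ at $b_{in}$ for $i\notin T$, and it is $\one_T$ at infinity. Hence
$$\omega=\sum_{i\in T}\sw(-\one_i)+\sw(\one_T)\le\sum_{i\in T}r_{n-1}(T\setminus\{i\}).$$
Inserting this in \eqref{rec}, we get
$$r_n(T)\le(k-1)r_{n-1}(T)+\sum_{i\in T}r_{n-1}(T\setminus\{i\}).$$
As $r_0(T)=1$ and $r_n(\emptyset)=(k-1)^n$, induction on $n$ gives $r_n(T)\le(k+|T|-1)^n$ for all $T$. Proposition \ref{prop:main} and Theorem \ref{thm:expo} are proved.

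\section{The complexity $K_3$ for the inverses of an interval, proof of Theorem \ref{thm:cond}}

As in \cite{BDM}, we count the polynomials that realize a given pattern by Fourier analysis. The indicator function of an interval would cost a factor $\log p$ at each of the $k$ points, so we use a classical weight of Fej\'er type instead.

\begin{lemma}\label{lem:weight}
Let $J\subset\F_p$ be an interval with at least $\sigma$ elements. There is a function $w\ge0$, supported on $J$, such that
$$\sum_h|\widehat w(h)|=1\qquad\text{and}\qquad\sum_{x\ne0}w(x)\ge\frac{\sigma-2}2 .$$
\end{lemma}

\begin{proof}
Let $x_0$ be the first element of $J$, $N=\lceil\sigma/2\rceil$ and $E=\{0,\dots,N-1\}$. Put
$$w(x)=\frac1N\,\big|\{(y,z)\in E^2: x=x_0+y+z\}\big|.$$
The support lies in $J$ because $2N-1\le\sigma$. By Parseval's identity,
$$\sum_h|\widehat w(h)|=\frac1{Np}\sum_h\Big|\sum_{y\in E}\e_p(hy)\Big|^2=1 .$$
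Finally $\sum_xw(x)=N$ and $w(0)\le1$.
\end{proof}

Let $\cB$ and $\cC$ be disjoint, with union $\{b_1,\dots,b_k\}$. Let $w_i$ be the weight attached to $I$ if $b_i\in\cB$, and to the interval $\F_p\setminus I$ if $b_i\in\cC$. Put $W(x)=\prod_iw_i(x_i)$. Its mean $M$ over $(\F_p^*)^k$ satisfies
\begin{equation}\label{mean}
M\ge\Big(\frac{\sigma-2}{2p}\Big)^k .
\end{equation}
In this section $U=\F_p\setminus\{b_1,\dots,b_k\}$ and $\gamma(a)=(\ov{b_i-a})_{1\le i\le k}$. It suffices to find $\cA\subset U$ with $|\cA|=d$ and $W(\prod_{a\in\cA}\gamma(a))>0$. Indeed we then have $\ov{f_\cA(b)}\in I$ for $b\in\cB$ and $\ov{f_\cA(b)}\notin I$ for $b\in\cC$.

Let $\Delta=W-M$, and let $t(h)$ be the number of non-zero coordinates of $h$. Then
$$\Delta(x)=\sum_{h\ne0}\ \prod_{i=1}^k\widehat{w_i}(h_i)\Big(\e_p\Big(\sum_ih_ix_i\Big)-\frac{(-1)^{t(h)}}{(p-1)^{t(h)}}\Big).$$
The term subtracted here matches the main term of Theorem \ref{thm:expo}. That theorem, with $b_{ij}=b_i$, gives for every $c\in(\F_p^*)^k$ and every $n\ge1$
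\begin{equation}\label{free}
\Big|\sum_{a\in U^n}\Delta\big(c\gamma(a_1)\cdots\gamma(a_n)\big)\Big|\le2(2k\sqrt p)^n .
\end{equation}
This also holds for $n=0$, since $|\Delta|\le2$.

We choose $d-m$ of the roots in advance: let $\cA_0\subset U$ have $d-m$ elements, and put $V=U\setminus\cA_0$. Write each sum over $V$ as a sum over $U$ minus a sum over $\cA_0$, and absorb into $c$ the variables that run over $\cA_0$. From \eqref{free} and the binomial theorem we get
\begin{equation}\label{avoid}
\Big|\sum_{a\in V^n}\Delta\big(c\gamma(a_1)\cdots\gamma(a_n)\big)\Big|\le2Q^n,\qquad Q=2k\sqrt p+d-m .
\end{equation}

The remaining $m$ roots must be distinct. We detect this by the identity underlying the sieve of Li and Wan \cite{LW}. The sum of $\sgn\tau$, over the permutations $\tau$ of $\{1,\dots,m\}$ such that $a_{\tau(j)}=a_j$ for all $j$, equals $1$ if the $a_j$ are distinct. Otherwise it equals $0$, because these permutations form a group containing a transposition.

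A permutation $\tau$ that moves exactly $n$ indices has at most $n/2$ cycles of length at least $2$. In the sum over the tuples fixed by $\tau$, there are thus at most $p^{n/2}$ choices for the coordinates on these cycles. For each choice we apply \eqref{avoid} to the other $m-n$ coordinates. There are at most $\binom mnm^n$ such permutations. Denoting by $\sum^*$ a sum over tuples with distinct coordinates, we obtain
$$\Big|\sideset{}{^*}\sum_{a\in V^m}\Delta\big(c\gamma(a_1)\cdots\gamma(a_m)\big)\Big|
\le2\sum_{n=0}^m\binom mn(m\sqrt p)^nQ^{m-n}=2(Q+m\sqrt p)^m .$$

Take $c=\prod_{a\in\cA_0}\gamma(a)$. Since $|V|=p-k-d+m$, the sum has at least $(p-k-d)^m$ terms. Hence
$$\sideset{}{^*}\sum_{a\in V^m}W\big(c\gamma(a_1)\cdots\gamma(a_m)\big)\ge M(p-k-d)^m-2\big((2k+m)\sqrt p+d-m\big)^m .$$
The right side is positive by \eqref{mean} and \eqref{cond}. Any positive term on the left gives a suitable set $\cA=\cA_0\cup\{a_1,\dots,a_m\}$. Theorem \ref{thm:cond} is proved.

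\section{The order of magnitude of $K_3$, proof of Theorem \ref{thm:order}}

We begin with an upper bound which takes the length of $I$ into account.

\begin{proposition}\label{prop:upper}
Suppose that $\theta=(\sigma+3d\sqrt p\log p)/p$ is less than $1$. Then
$$K_3(S,d)\le\frac{\log\binom pd}{\log(1/\theta)} .$$
\end{proposition}

\begin{proof}
Let $|\cA|=d$, and let $w$ be the indicator function of $I$. Then
$$|\cR(f_\cA,S)|=\frac sp(p-d)+\sum_{h\ne0}\widehat w(h)\sum_{x\notin\cA}\e_p\big(h\ov{f_\cA(x)}\big).$$
The partial fraction expansion of $h/f_\cA$ has $d$ simple poles with non-zero residues. By \eqref{weil}, the inner sum has modulus at most $2d\sqrt p$. Also $|\widehat w(h)|\le1/(2|h|)$ for $0<|h|<p/2$, so $\sum_{h\ne0}|\widehat w(h)|\le\log p$. Thus $|\cR(f_\cA,S)|$ differs from $s$ by at most $3d\sqrt p\log p$.

It follows that either all the sets $\cR(f_\cA,S)$, or all their complements, have at most $\theta p$ elements. Let $k=K_3(S,d)$. Every $k$-element subset of $\F_p$ is contained in one of these small sets, of which there are at most $\binom pd$. Each of them contains a proportion at most $\theta^k$ of the $k$-element subsets. Hence $\binom pd\theta^k\ge1$.
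\end{proof}

Put $L=\log(2p/(\sigma-2))$, and note that $L>1$. Suppose first that $d\le p^{1/2-\varepsilon}$ and that $p$ is large in terms of $\varepsilon$.

\medskip
$\bullet$ \emph{Lower bounds in (i) and (ii).} Take $m=d$ and
$$k=\Big\lfloor\frac dL\log\frac{\sqrt p}{13d\log p}\Big\rfloor .$$
Then $0\le k\le d\log p$, so $k+d\le p/2$ and $2k+d\le3d\log p$. The right side of \eqref{cond} is at least
$$\Big(\frac{\sqrt p}{6d\log p}\Big)^d\ge\Big(\frac{13}6\Big)^de^{kL}>2e^{kL}.$$
Hence $K_3(S,d)\ge k$, the case $k=0$ being trivial. As $\log(p/d^2)\ge2\varepsilon\log p$, we get
$$1+K_3(S,d)\ge(1-o(1))\frac{d\log(p/d^2)}{2L}.$$
For (i) we use $L\le\log(6p/\sigma)\le4\log(p/\sigma)$. For (ii) we use $L=\log(2/\delta)+o(1)$.

\medskip
$\bullet$ \emph{Upper bounds in (i) and (ii).} We have
$$\log\binom pd\le d\log(ep/d)=(1+o(1))\,d\log(p/d),\qquad \theta=\frac\sigma p+O(p^{-\varepsilon}\log p).$$
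If $\sigma/p\ge p^{-\varepsilon/2}$, then $\log(1/\theta)=(1+o(1))\log(p/\sigma)$; this case includes (ii). Otherwise $\theta\le2p^{-\varepsilon/2}$, and so $\log(1/\theta)\gg_\varepsilon\log p\ge\log(p/\sigma)$. In both cases Proposition \ref{prop:upper} gives the required bound. The term $1$ in (i) is harmless, because $d\log p\ge\log(p/\sigma)$.

\medskip
$\bullet$ \emph{Proof of (iii).} Now $p^{1/2-\varepsilon}<d\le p/3$. Take $m=\min(d,\lfloor\sqrt p/30\rfloor)$ and $k=\lfloor m/(4L)\rfloor$. Then
$$(2k+m)\sqrt p+d-m\le\frac{13p}{30},\qquad p-k-d\ge\frac{2p}3-\sqrt p .$$
For large $p$ the right side of \eqref{cond} is at least $(3/2)^m$, while the left side is at most $2e^{m/4}$. Since $m\to\infty$, the condition holds, and $K_3(S,d)\ge k\gg_\beta\min(d,\sqrt p)$.

\section{The complexities $K_1$ and $K_2$, proof of Theorem \ref{thm:K2}}

Counting polynomials gives $K_2\le K_1\le\min(p,(d+1)\log_2p)$, so only the lower bound for $K_2$ is needed. For $d\le p^{1/4}$ it follows from Theorem \ref{thm:order}. Since $K_2(S,d)$ is non-decreasing in $d$, we may suppose that $p^{1/4}<d\le p/\log p$.

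Let $\cP_n$ be the set of monic polynomials of degree $n$. For $h\ne0$ put $\xi_h(x)=\e_p(h\ov x)$ if $x\ne0$, and $\xi_h(0)=0$. We use the following special case of \cite[Corollary 1.4]{SS}: if $b_1,\dots,b_t\in\F_p$ are distinct, $h_1,\dots,h_t\in\F_p^*$ and $0\le n\le t$, then
\begin{equation}\label{SSbound}
\Big|\sum_{f\in\cP_n}\prod_{i=1}^t\xi_{h_i}(f(b_i))\Big|\le4^tp^{(n+1)/2}.
\end{equation}
For $n\ge t$ the vector $(f(b_i))_i$ is uniformly distributed in $\F_p^t$, and the sum equals $(-1)^tp^{n-t}$.

Let $\cB$, $\cC$, $b_i$ and $w_i$ be as in Section 3, and let $L$ be as in Section 4. Put $F_i(x)=w_i(\ov x)$ for $x\ne0$, and $F_i(0)=0$. By Lemma \ref{lem:weight}, the mean $M_i$ of $F_i$ over $\F_p$ is at least $e^{-L}$. We claim that, for $n\ge0$ and $c\in(\F_p^*)^k$,
\begin{equation}\label{allpol}
\Big|\sum_{f\in\cP_n}\prod_{i=1}^kF_i(c_if(b_i))-p^n\prod_{i=1}^kM_i\Big|\le9^kp^{(n+1)/2}.
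\end{equation}

To see this, write $F_i=M_i+(F_i-M_i)$ and expand. As $M_i\le1$, it suffices to show that for each non-empty $T\subset\{1,\dots,k\}$
\begin{equation}\label{centred}
\Big|\sum_{f\in\cP_n}\prod_{i\in T}\big(F_i(c_if(b_i))-M_i\big)\Big|\le8^{|T|}p^{(n+1)/2}.
\end{equation}
If $|T|\le n$, the sum is zero by uniform distribution. Suppose that $|T|>n$, and let $\xi_0$ be minus the indicator function of $\{0\}$. Then
$$F_i-M_i=\sum_{h\in\F_p}\widehat{w_i}(h)\Big(\xi_h+\frac1p\Big),\qquad\sum_h|\widehat{w_i}(h)|=1 .$$
For fixed frequencies, the product over $T$ expands into $2^{|T|}$ terms. Consider a term with $t_0$ factors $1/p$, $t_1$ factors $\xi_0$, and $t_2$ factors $\xi_h$ with $h\ne0$. The factors $\xi_0$ prescribe $t_1$ roots of $f$. If $t_1>n$ the sum over $f$ is zero, and otherwise it becomes a sum of the same shape over $\cP_{n-t_1}$. If $n-t_1\le t_2$, its modulus is at most $4^{t_2}p^{(n+1)/2}$ by \eqref{SSbound}. If $n-t_1>t_2$, its modulus is $p^{-t_0}p^{n-t_1-t_2}\le1$. This proves \eqref{centred} and \eqref{allpol}.

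It remains to remove the polynomials with a multiple root. Such a polynomial in $\cP_d$ is of the form $g^2f$, with $g\in\cP_j$, $f\in\cP_{d-2j}$ and $1\le j\le d/2$. If $g$ vanishes at some $b_i$, its weight is zero. Otherwise we apply \eqref{allpol} with $c_i=g(b_i)^2$. Since $\sum_{j\ge1}p^{-j}\le1/2$, we obtain
$$\sum_{\substack{f\in\cP_d\\ f\ \mathrm{squarefree}}}\prod_{i=1}^kF_i(f(b_i))\ge\frac12p^de^{-kL}-(d+1)9^kp^{(d+1)/2}.$$
Take $k=\lfloor d\log p/(4L+4\log9)\rfloor$, which is less than $p$. Then $9^ke^{kL}\le p^{d/4}$, so the right side is positive for large $p$. Hence $K_2(S,d)\ge k\gg_\beta d\log p$, and Theorem \ref{thm:K2} is proved.

\begin{thebibliography}{99}

\bibitem{AKMS} R. Ahlswede, L. H. Khachatrian, C. Mauduit and A. S\'ark\"ozy, A complexity measure for families of binary sequences, {\it Period. Math. Hungar.} 46 (2003), 107--118.

\bibitem{BDM} R. Balasubramanian, C. Dartyge and \'E. Mosaki, Sur la complexit\'e de familles d'ensembles pseudo-al\'eatoires, {\it Ann. Inst. Fourier} 64 (2014), 267--296; arXiv:1302.4622, whose numbering is used here.

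\bibitem{DG} C. Dartyge and D. G\'omez-P\'erez, Various approaches for the study of the complexity of some families of pseudorandom subsets, {\it Rev. Mat. Iberoam.} 33 (2017), 1351--1367.

\bibitem{DMS} C. Dartyge, \'E. Mosaki and A. S\'ark\"ozy, On large families of subsets of the set of the integers not exceeding $N$, {\it Ramanujan J.} 18 (2009), 209--229.

\bibitem{DS07a} C. Dartyge and A. S\'ark\"ozy, On pseudo-random subsets of the set of the integers not exceeding $N$, {\it Period. Math. Hungar.} 54 (2007), 183--200.

\bibitem{DS07b} C. Dartyge and A. S\'ark\"ozy, Large families of pseudorandom subsets formed by power residues, {\it Unif. Distrib. Theory} 2 (2007), 73--88.

\bibitem{SGA} P. Deligne, {\it Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{De} P. Deligne, La conjecture de Weil. II, {\it Publ. Math. IH\'ES} 52 (1980), 137--252.

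\bibitem{EN} J. Eichenauer-Herrmann and H. Niederreiter, Bounds for exponential sums and their applications to pseudorandom numbers, {\it Acta Arith.} 67 (1994), 269--281.

\bibitem{Gy} K. Gyarmati, On the complexity of a family related to the Legendre symbol, {\it Period. Math. Hungar.} 58 (2009), 209--215.

\bibitem{Ka} N. M. Katz, {\it Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud. 116, Princeton University Press, 1988.

\bibitem{La} G. Laumon, Semi-continuit\'e du conducteur de Swan (d'apr\`es P. Deligne), {\it Ast\'erisque} 82--83 (1981), 173--219.

\bibitem{LW} J. Li and D. Wan, A new sieve for distinct coordinate counting, {\it Sci. China Math.} 53 (2010), 2351--2362.

\bibitem{Sa} W. Sawin, Square-root cancellation for sums of factorization functions over squarefree progressions in $\F_q[t]$, arXiv:2102.09730.

\bibitem{SS} W. Sawin and M. Shusterman, Short sums of trace functions over function fields and their applications, arXiv:2512.24080.

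\end{thebibliography}

\end{document}
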